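# One prime and two squares of primes in very short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Languasco and Zaccagnini proved, under the Riemann Hypothesis, an asymptotic formula for the number of representations $n=p_1+p_2^2+p_3^2$ with $N<n\le N+H$, when $H/(\log N)^4\to\infty$. We prove the formula unconditionally for $H\ge(\log N)^{C\log\log\log N}$. Earlier unconditional arguments need $H$ to be a fixed power of $N$. Under the Riemann Hypothesis we obtain the range $H/(\log N)^2\to\infty$. The main new tool is a fourth moment estimate on a short arc for quadratic exponential sums with Gowers-uniform coefficients.

## 1. Introduction

Write $L=\log N$ and
$$r(n)=\sum_{p_1+p_2^2+p_3^2=n}\log p_1\log p_2\log p_3,\qquad a(m)=\sum_{p_2^2+p_3^2=m}\log p_2\log p_3 .$$
We ask how small $H$ can be in the formula
$$\sum_{N<n\le N+H}r(n)\sim\frac\pi4H\Bigl(N+\frac H2\Bigr),\tag{1.1}$$
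with no exceptional $N$ allowed.

### Previous results

Under the Riemann Hypothesis (RH), Languasco and Zaccagnini [LZ1] proved
$$\sum_{N<n\le N+H}r(n)=\frac\pi4HN+O\bigl(H^{1/2}NL^2+HN^{3/4}L^3+H^2L^{3/2}\bigr).$$
This gives (1.1) when $H/L^4\to\infty$ and $H=o(NL^{-3/2})$. They expected that $L^4$ could be replaced by $L^2$, but lacked a truncated fourth moment estimate. I know of no later improvement of this range.

Unconditionally, they proved (1.1) for $N^{7/12+\varepsilon}\le H\le N^{1-\varepsilon}$ in [LZ2]. Zhao's exceptional set estimate [Zh] gives representable integers in every interval of length $N^{1/3+\varepsilon}$.

A better range follows from Guth and Maynard's prime number theorem in almost all short intervals [GM]. Combined with Cauchy–Schwarz, it gives (1.1) for $H\ge N^{2/15+\varepsilon}$. This is the strongest unconditional range I can derive from existing results. The recently announced zero-free half-plane $\Re s>7/8$ [OA] does not change this exponent, which is determined by zeros with real part $7/10$. We do not use [OA].

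### New results

Throughout, $c$ and $C$ denote positive absolute constants which may change between occurrences. Put
$$\Delta=L^C\exp\Bigl(-\frac{c\log H}{\log\log H}\Bigr)+\exp(-L^c).$$

**Theorem 1.** *Unconditionally, for integers $16\le H\le N$,*
$$\sum_{N<n\le N+H}r(n)=\frac\pi4H\Bigl(N+\frac H2\Bigr)+O(HN\Delta).$$
*In particular, for each $A>0$ there is $C_A$ such that the error is $O_A(HNL^{-A})$ whenever*
$$(\log N)^{C_A\log\log\log N}\le H\le N.\tag{1.2}$$

**Theorem 2.** *Assume RH. For integers $L^2\le H\le N$,*
$$\sum_{N<n\le N+H}r(n)=\frac\pi4H\Bigl(N+\frac H2\Bigr)+O\bigl(H^{1/2}NL+HN^{3/4}L^2\bigr).$$

So for all large $N$, the interval $(N,N+H]$ contains a sum of a prime and two squares of primes. One can take $H=(\log N)^{C\log\log\log N}$ unconditionally, and $H=C(\log N)^2$ under RH. Theorem 2 gives the range and the leading error term predicted in [LZ1].

Theorem 1 uses no information about primes in very short intervals. It comes from the following result.

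**Theorem 3.** *Unconditionally, for integers $16\le H\le N$,*
$$\sum_{0\le y\le N}\Bigl|\sum_{y<m\le y+H}a(m)-\frac\pi4H\Bigr|^2\ll NH^2\Delta .$$

Thus almost all intervals of length (1.2) contain a sum of two squares of primes. This is false for $H=o(L^2)$, since there are only $O(N/L^2)$ such sums up to $N$. We do not reach a fixed power of $L$ unconditionally.

### Method and credits

Let $F(\alpha)=\sum f(x)e(\alpha x^2)$. Restrict the double sum $F(\alpha)^2$ to pairs with $x+iy$ in an ideal of $\mathbb Z[i]$ of norm $d$, and average over these ideals. If $d$ has many prime factors and $f$ has small $U^3$ norm, the result is small, because different ideals give nearly orthogonal contributions. We then place $F^2$ and averages of these restricted sums in one bounded analytic family. The two-constants theorem carries the smallness back to $F^2$.

Several ingredients have precedents.

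- Gaussian multiplication is combined with Gowers norms by Frantzikinakis and Host [FH] and by Green and Sawhney [GS].
- The analytic continuation step is in the spirit of [BEK] and [MS].
- The deep input on primes is Leng's $U^3$ estimate [Le], together with a result of Tao and Teräväinen [TT].
- Theorem 2 uses Selberg's variance bound as in the Goldbach problem [MV], together with a sieve estimate proved in Section 5.

### Notation

We write $e(t)=e^{2\pi it}$ and $[X]=\{1,\dots,X\}$, and $\mathbb E$ denotes an average. The functions $\tau,\omega,\varphi,\mu,\Lambda,\vartheta$ have their usual meanings. The integers $N$ and $X$ are large, and $\ell=\log X$.

Let $\rho(m)$ be the number of Gaussian integers of norm $m\ge1$. We use $\rho(m)\le4\tau(m)$ and
$$\sum_{m\le Y}\tau(m)^j\ll_jY(\log2Y)^{2^j-1}.$$

## 2. A fourth moment estimate on a short arc

For $f:[X]\to\mathbb C$, extended by zero to $\mathbb Z$, define
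$$\|f\|_8^8=\frac1X\sum_x|f(x)|^8,\qquad \|f\|_U^8=\frac1{X^4}\sum_{x\in\mathbb Z,\ h\in\mathbb Z^3}\ \prod_{v\in\{0,1\}^3}\mathcal C^{|v|}f(x+v\cdot h),$$
where $\mathcal C$ is complex conjugation. The norm $\|\cdot\|_U$ is the Gowers norm $U^3[X]$ up to a factor $\asymp1$. It is unchanged on multiplying $f$ by $e(\beta x)$. Hölder's inequality gives $\|f\|_U\le\|f\|_8$.

We use two standard facts.

**Generalised von Neumann inequality** (see [GW, §2]). If $P$ is prime and $\psi_1,\dots,\psi_4$ are pairwise linearly independent linear forms on $\mathbb F_P^2$, then
$$\Bigl|\mathbb E_{y\in\mathbb F_P^2}\prod_{i=1}^4f_i(\psi_i(y))\Bigr|\le\|f_1\|_\infty\|f_2\|_\infty\|f_3\|_\infty\|f_4\|_{U^3(\mathbb F_P)}.$$

**Two-constants theorem** (see [Ra, §4.3]). There is an absolute $\kappa>0$ with the following property. If a polynomial $\psi$ satisfies $|\psi|\le M$ on the closed unit disc and $|\psi|\le\varepsilon M$ on $[1/2,1]$, where $0<\varepsilon\le1$, then $|\psi(0)|\le\varepsilon^\kappa M$. Here $\kappa$ is the harmonic measure at $0$ of the slit $[1/2,1]$ in the slit disc.

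**Theorem 4.** *Let $Q\le X$ be a product of $k\ge1$ distinct primes congruent to $1$ modulo $4$. Suppose that $\|f\|_8\le1$ and $\|f\|_U\le Q^{-16}$. Then*
$$\int_{|\alpha|\le Q^{-2}}\Bigl|\sum_{x\le X}f(x)e(\alpha x^2)\Bigr|^4d\alpha\ll X^2\ell^8e^{-ck}.$$

*Proof.* We may assume $f\ne0$. Put $I=[-Q^{-2},Q^{-2}]$ and
$$F(\alpha,\beta)=\sum_xf(x)e(\alpha x^2+\beta x).$$
Let $d\mid Q$. Since $|I|\le1/d$, Parseval's identity gives
$$\int_I\Bigl|\sum_mb_me(dm\alpha)\Bigr|^2d\alpha\le\frac1d\sum_m|b_m|^2\tag{2.1}$$
for any finitely supported sequence $(b_m)$.

If $(s,d)=1$, fixing either variable in $x+sy\equiv0\pmod d$ leaves at most $2X/d$ choices in $[X]$ for the other. By the arithmetic–geometric mean inequality,
$$\sum_{x+sy\equiv0\ (d)}|f(x)f(y)|^j\le\frac{2X^2}d\qquad(j=2,4).\tag{2.2}$$

**Step 1: a majorant.** Define $E(\alpha)=\sum_{b\bmod Q}|F(\alpha,b/Q)|^2$. By orthogonality,
$$E(\alpha)=Q\sum_x|f(x)|^2+Q\sum_{0<|m|\le X^2/Q}b_me(Qm\alpha),\qquad b_m=\sum_{\substack{x\equiv y\ (Q)\\x^2-y^2=Qm}}f(x)\overline{f(y)}.$$
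The sum defining $b_m$ has at most $\tau(|m|)$ terms, because the divisor $|x-y|/Q$ of $m$ determines $(x,y)$. Two applications of Cauchy–Schwarz and (2.2) give
$$\sum_{m\ne0}|b_m|^2\le\Bigl(\sum_{0<|m|\le X^2/Q}\tau(|m|)^3\Bigr)^{1/2}\Bigl(\sum_{x\equiv y\ (Q)}|f(x)f(y)|^4\Bigr)^{1/2}\ll\frac{X^2\ell^4}Q.$$
The constant term of $E$ is at most $QX$, and $|I|=2Q^{-2}$. Hence (2.1) yields
$$\|E\|_{L^2(I)}\ll X\ell^2.\tag{2.3}$$

**Step 2: sums restricted to ideals.** For $d\mid Q$, let $\mathcal R_d$ be the set of the $2^{\omega(d)}$ solutions of $s^2\equiv-1\pmod d$. Define
$$\Phi_d(\alpha)=\mathbb E_{s\in\mathcal R_d}\sum_{b\bmod d}F\Bigl(\alpha,\frac bd\Bigr)F\Bigl(\alpha,\frac{sb}d\Bigr)=d\,\mathbb E_{s\in\mathcal R_d}\sum_{x+sy\equiv0\ (d)}f(x)f(y)e\bigl(\alpha(x^2+y^2)\bigr).$$
We claim that
$$\|\Phi_d\|_{L^2(I)}\ll X\ell^4\,2^{-\omega(d)/4}.\tag{2.4}$$

For $s\in\mathcal R_d$, the map $x+iy\mapsto x+sy$ is a ring homomorphism from $\mathbb Z[i]$ onto $\mathbb Z/d\mathbb Z$. Its kernel has a generator $\delta_s$ with $|\delta_s|^2=d$. Different $s$ give different kernels, since the kernel contains $i-s$ and meets $\mathbb Z$ in $d\mathbb Z$.

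Put $A(x+iy)=f(x)f(y)$ and $B(w)=\mathbb E_sA(\delta_sw)$. Then $B$ is supported on $0<|w|^2\le2X^2/d$, and
$$\Phi_d(\alpha)=d\sum_{w\in\mathbb Z[i]}B(w)e(d\alpha|w|^2).$$
By (2.2) and convexity,
$$\sum_w|A(\delta_sw)|^2\le\frac{2X^2}d,\qquad\sum_w|B(w)|^4\le\frac{2X^2}d.\tag{2.5}$$

Now take $s\ne s'$ and consider
$$\Gamma=\sum_wA(\delta_sw)\overline{A(\delta_{s'}w)}.$$
Write $\delta_{s'}/\delta_s=(u+iv)/d$, where $u,v$ are integers with $u^2+v^2=d^2$. This quotient is not a unit of $\mathbb Z[i]$, so $0<|u|,|v|<d$.

Set $\delta_sw=x_1+ix_2$ and $\delta_{s'}w=x_3+ix_4$, and detect the condition $x_1+sx_2\equiv0\pmod d$ by additive characters. This expresses $\Gamma$ as an average over $b\bmod d$ of the sums
$$\sum_{\substack{x_1,\dots,x_4\in[X]\\dx_3=ux_1-vx_2\\dx_4=vx_1+ux_2}}\ \prod_{i=1}^4f_i(x_i),\tag{2.6}$$
where $f_1(x)=f(x)e(bx/d)$, $f_2(x)=f(x)e(bsx/d)$ and $f_3=f_4=\overline f$.

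Choose a prime $P$ with $3dX<P\le6dX$. Regard each $f_i$ as a function on $\mathbb F_P$ vanishing outside $[X]$. The two equations in (2.6) are equivalent to the corresponding congruences modulo $P$. Thus (2.6) equals $P^2T$, where
$$T=\mathbb E_{x,y\in\mathbb F_P}\,f_1(x)f_2(y)f_3\Bigl(\frac{ux-vy}d\Bigr)f_4\Bigl(\frac{vx+uy}d\Bigr).$$
These four forms are pairwise independent, their determinants being $1$, $\pm u/d$ or $\pm v/d$. Since $P>2X$, we also have $\|f_4\|_{U^3(\mathbb F_P)}=(X/P)^{1/2}\|f\|_U\le\|f\|_U$.

Let $K=\|f\|_U^{-1/4}$. With normalised counting measure on $\mathbb F_P$, we have $\|f_i\|_{L^4}\le1$ and $\|f_i1_{|f_i|>K}\|_{L^4}\le1/K$. By Hölder's inequality, replacing $f_i$ by $f_i1_{|f_i|\le K}$ for $i=1,2,3$ changes $T$ by at most $3/K$. The von Neumann inequality then gives
$$|T|\le K^3\|f\|_U+3/K=4\|f\|_U^{1/4}\le4Q^{-4}.$$
Therefore $\Gamma\ll d^2X^2Q^{-4}\le X^2/d^2$. Expanding $|B|^2$, and using (2.5) for the terms $s=s'$, we obtain
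$$\sum_w|B(w)|^2\ll2^{-\omega(d)}X^2/d.$$
Finally, (2.1), Cauchy–Schwarz and Hölder give
$$\begin{aligned}\int_I|\Phi_d|^2&\le d\sum_w\rho(|w|^2)|B(w)|^2\\&\le d\Bigl(\sum_{m\le2X^2/d}\rho(m)^5\Bigr)^{1/4}\Bigl(\sum_w|B(w)|^4\Bigr)^{1/4}\Bigl(\sum_w|B(w)|^2\Bigr)^{1/2}\\&\ll X^2\ell^{31/4}\,2^{-\omega(d)/2}.\end{aligned}$$
This proves (2.4).

**Step 3: analytic continuation.** Consider the following polynomial in $t$:
$$\Psi_t(\alpha)=\mathbb E_{s\in\mathcal R_Q}\sum_{b\bmod Q}t^{\omega(Q/(b,Q))}F\Bigl(\alpha,\frac bQ\Bigr)F\Bigl(\alpha,\frac{sb}Q\Bigr).$$
Its constant term is $\Psi_0(\alpha)=F(\alpha,0)^2$.

Multiplication by $s$ permutes the residues modulo $Q$. So for complex $|t|\le1$, Cauchy–Schwarz gives $|\Psi_t(\alpha)|\le E(\alpha)$. By (2.3),
$$\|\Psi_t\|_{L^2(I)}\ll X\ell^4\qquad(|t|\le1).\tag{2.7}$$

For $q\mid Q$, the binomial theorem gives
$$t^{\omega(q)}=\sum_{d:\ q\mid d\mid Q}t^{\omega(d)}(1-t)^{k-\omega(d)}.$$
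Apply this with $q=Q/(b,Q)$, the denominator of $b/Q$. The reduction map $\mathcal R_Q\to\mathcal R_d$ has fibres of equal size, so
$$\Psi_t=\sum_{d\mid Q}t^{\omega(d)}(1-t)^{k-\omega(d)}\Phi_d .$$
Hence (2.4) gives
$$\|\Psi_t\|_{L^2(I)}\ll X\ell^4\bigl(1-t+2^{-1/4}t\bigr)^k\le X\ell^4e^{-k/13}\qquad(1/2\le t\le1).\tag{2.8}$$

For any unit vector $\phi\in L^2(I)$, apply the two-constants theorem to $\psi(t)=\int_I\Psi_t\overline\phi$, using (2.7) and (2.8). Taking the supremum over $\phi$ gives $\|\Psi_0\|_{L^2(I)}\ll X\ell^4e^{-\kappa k/13}$. Squaring proves the theorem. ∎

## 3. A decomposition of the primes

Let $\lambda(x)=\log x$ if $x$ is prime, and $\lambda(x)=0$ otherwise.

For $g:[X]\to\mathbb C$, let $\|g\|_{\mathcal F}$ be the infimum of $\sum_j|z_j|$ over all finite representations $g(x)=\sum_jz_je(\beta_jx)$ valid on $[X]$, with $\beta_j$ real. Then
$$\|g_1g_2\|_{\mathcal F}\le\|g_1\|_{\mathcal F}\|g_2\|_{\mathcal F},\qquad\|g_1g_2\|_U\le\|g_1\|_{\mathcal F}\|g_2\|_U.$$

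We now state the results on primes that we quote. Put
$$z=\exp(\ell^{1/10}),\qquad\Pi=\prod_{p<z}p,\qquad V=\frac{\Pi}{\varphi(\Pi)}\ll\ell^{1/10},\qquad\nu(x)=V1_{(x,\Pi)=1}.$$
For a suitably small absolute $c_0>0$, at most one primitive real character $\chi$ of conductor $q_0<z$ has a zero $\beta_0\in(1-c_0/\log z,1)$ of its $L$-function. Following [TT, Definition 2.1], set
$$\Lambda_{\rm Siegel}(x)=\nu(x)\bigl(1-x^{\beta_0-1}\chi(x)\bigr)$$
if this character exists, and $\Lambda_{\rm Siegel}=\nu$ otherwise. There is an absolute $c_1>0$ such that
$$\|\Lambda-\Lambda_{\rm Siegel}\|_U\ll\exp(-\ell^{c_1}),\tag{3.1}$$
$$\|\Lambda_{\rm Siegel}-\nu\|_U\ll q_0^{-c_1}\quad\text{if }\chi\text{ exists}.\tag{3.2}$$
Estimate (3.1) is [Le, Theorem 2]; see also [MTW, Proposition 4.6]. Estimate (3.2) is [TT, Theorem 2.5]. Both are unconditional.

We need an approximant with a much shorter Fourier expansion. A similar truncation appears in [KMTT].

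**Lemma 5.** *There are absolute constants $0<c_2\le1/4$ and $C_1\ge1$ such that, for $\ell\le R\le\exp(\ell^{c_2})$, one can write $\lambda=f+g$ on $[X]$ with*
$$\|f\|_8\ll\ell^{34},\qquad\|f\|_U\ll R^{-1},\qquad\|g\|_{\mathcal F}\ll R^{C_1}.$$

*Proof.* Take $c_2=\min(c_1,1/4)$. If $\chi$ exists and $q_0\le R^{1/c_1}$, put $\eta(x)=1-x^{\beta_0-1}\chi(x)$. Otherwise put $\eta=1$. Since $\|\lambda-\Lambda\|_8\ll\ell X^{-1/16}$, estimates (3.1) and (3.2) give
$$\|\lambda-\eta\nu\|_U\ll R^{-1}\tag{3.3}$$
in every case.

On $[X]$, the decreasing function $x^{\beta_0-1}$ is a convex combination of functions $1_{x\le Y}$. Each of these has $\mathcal F$-norm $O(\ell)$, by Fourier expansion modulo $X$. Also $\|\chi\|_{\mathcal F}\le q_0$. Thus, with $C_2=1+1/c_1$,
$$|\eta|\le2,\qquad\|\eta\|_{\mathcal F}\ll R^{C_2}.\tag{3.4}$$

Let $m=\lfloor\ell^{1/2}\rfloor$ and $D=z^m=X^{o(1)}$, and define
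$$\nu_1(x)=V\sum_{\substack{d\mid(x,\Pi)\\\omega(d)\le m}}\mu(d).$$
We always have $|\nu(x)-\nu_1(x)|\le V\tau(x)$, and the difference vanishes unless $\omega(x)>m$. Hence $|\nu-\nu_1|\le V2^{-m}\tau^2$, and
$$\|\nu-\nu_1\|_8\ll\ell^C2^{-m}\ll R^{-1}.\tag{3.5}$$

Insert the identity $1_{d\mid x}=d^{-1}\sum_{q\mid d}c_q(x)$, where $c_q(x)$ is the Ramanujan sum. This gives
$$\nu_1(x)=\sum_{q\le D}\gamma_qc_q(x),$$
where $\gamma_q$ is supported on squarefree $q$ and $|\gamma_q|\le V^2/q\le\ell/q$.

Put $W=R^{8(C_2+2)}$, and split $\nu_1=\nu^\sharp+\nu^\flat$ according as $q\le W$ or $q>W$. Since $\|c_q\|_{\mathcal F}\le q$ and $|c_q(x)|\le(q,x)$,
$$\|\nu^\sharp\|_{\mathcal F}\le\ell W,\qquad|\nu^\sharp(x)|\ll\ell^2\tau(x).\tag{3.6}$$

Expand $\|\nu^\flat\|_U^8$ as a sum over tuples $(q_v)_{v\in\{0,1\}^3}$. Let $q$ be the least common multiple of a tuple, so that $W<q\le D^8$. The product $\prod_vc_{q_v}(x+v\cdot h)$ is periodic modulo $q$ in $(x,h)$ and is bounded by $\prod_vq_v$. It is summed over the lattice points of a convex subset of $[-X,X]^4$. That sum is therefore
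$$\ll X^4|J|+qX^3\prod_vq_v,$$
where $J$ is the mean of the product over $(\mathbb Z/q\mathbb Z)^4$.

By the Chinese remainder theorem, $J=\prod_{p\mid q}J_p$. With $S_p=\{v:p\mid q_v\}$, the factor $J_p$ counts the solutions of
$$\sum_{v\in S_p}b_v\,(1,v)=0\ \text{ in }\mathbb F_p^4,\qquad b_v\in\mathbb F_p^\times.$$
Any three of the vectors $(1,v)$ are linearly independent over $\mathbb F_p$. So $J_p=0$ if $|S_p|\le3$, and $J_p\le p^{|S_p|-3}$ otherwise. Consequently $|J|\le q^{-3}\prod_vq_v$, and
$$\|\nu^\flat\|_U^8\ll\ell^8\Bigl(\sum_{q>W}\frac{\tau(q)^8}{q^3}+\frac{D^{16}}X\Bigr)\ll\frac{\ell^8}W.$$
By (3.4), it follows that $\|\eta\nu^\flat\|_U\ll R^{C_2}\ell W^{-1/8}\le R^{-1}$.

Take $g=\eta\nu^\sharp$ and $f=\lambda-g$. The last estimate, (3.3) and (3.5) give $\|f\|_U\ll R^{-1}$. The other two assertions follow from (3.4), (3.6) and $\|\tau\|_8\ll\ell^{32}$. ∎

The part $g$ is handled by a classical estimate.

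**Lemma 6.** *Let $2\le Z\le X$ and $\mathfrak m=\{\alpha:Z/X^2\le|\alpha|\le1/Z\}$. Uniformly in real $\beta$,*
$$\int_{\mathfrak m}\Bigl|\sum_{x\le X}e(\alpha x^2+\beta x)\Bigr|^4d\alpha\ll\frac{X^2\ell^3}Z.$$

*Proof.* Call the sum $T$. Weyl's inequality [IK, §8.2] states that
$$|T|^2\ll(X^2/q+X+q)\log(2qX)$$
whenever $(b,q)=1$ and $|q\alpha-b|\le1/q$. By Dirichlet's theorem, choose coprime $b,q$ with $q\le X$ and $\delta=|q\alpha-b|\le1/X$. We claim that
$$|T|^2\ll\ell\Bigl(X+\frac{X^2}{q+X^2\delta}\Bigr).\tag{3.7}$$

This is immediate if $\delta\le q/X^2$. Otherwise choose coprime $b',q'$ with $q'\le2/\delta$ and $|q'\alpha-b'|\le\delta/2$. The two fractions differ, so
$$1\le|bq'-b'q|\le q'\delta+1/2.$$
Thus $q'\asymp1/\delta$, and Weyl's inequality with $q'$ gives (3.7).

Now square (3.7) and integrate over $\mathfrak m$. The term $X$ contributes $O(X^2\ell^2/Z)$. So does the second term when $b=0$, since then $q=1$ and $\delta=|\alpha|\ge Z/X^2$. If $b\ne0$, then $|b|\le2q/Z$, and each pair $(b,q)$ contributes $O(X^2\ell^2/q^2)$. Summing over $b$ and $q\le X$ completes the proof. ∎

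## 4. Proofs of Theorems 1 and 3

From now on $X=\lceil\sqrt{2N}\rceil$, so $\ell\asymp L$. Write
$$S(\alpha)=\sum_{x\le X}\lambda(x)e(\alpha x^2),\qquad S(\alpha)^2=\sum_ma_X(m)e(m\alpha).$$
Then $a_X(m)=a(m)$ for $m\le2N$.

Let $\mathcal V(y)$ be the area of $\{(u,v)\in[0,X]^2:u^2+v^2\le y\}$. Put
$$\sigma(m)=\mathcal V(m)-\mathcal V(m-1),\qquad M(\alpha)=\sum_{m\ge1}\sigma(m)e(m\alpha).$$
For $y>0$, the derivative $\mathcal V'(y)$ is half the angle subtended by the part of the circle of radius $\sqrt y$ inside the square. Hence $\sigma(m)$ is non-increasing for $m\ge1$, and it equals $\pi/4$ for $1\le m\le2N$. In particular $M(\alpha)\ll1/|\alpha|$ for $|\alpha|\le1/2$.

We also have
$$\sum_{m\le y}a_X(m)=\mathcal V(y)+O\Bigl(X\max_{0\le t\le X}|\vartheta(t)-t|\Bigr).\tag{4.1}$$
Indeed, the left side is the $d\vartheta\times d\vartheta$ measure of the region defining $\mathcal V(y)$. Its non-empty horizontal and vertical sections are intervals $[0,t]$, so we may replace $d\vartheta$ by Lebesgue measure in one variable at a time.

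Finally, $a_X(m)\le\ell^2\rho(m)$ gives the crude bound
$$\int_{-1/2}^{1/2}|S^2-M|^2\,d\alpha\ll X^2\ell^7.\tag{4.2}$$

**Proposition 7.** *For $16\le Z\le\exp(\ell^{c_2})$,*
$$\int_{|\alpha|\le1/Z}|S(\alpha)^2-M(\alpha)|^2\,d\alpha\ll X^2\ell^C\exp\Bigl(-\frac{c\log Z}{\log\log Z}\Bigr).$$

*Proof.* Put $R=Z^{1/(8C_1)}$. If $R<\ell$, the result follows from (4.2). So assume $R\ge\ell$.

For $|\alpha|\le Z/X^2$, the prime number theorem, (4.1) and partial summation give
$$S(\alpha)^2-M(\alpha)\ll ZX^2\exp(-c\sqrt\ell).$$
This range contributes $O(X^2/Z)$, because $c_2\le1/4$.

The remaining range is the set $\mathfrak m$ of Lemma 6, and $\int_{\mathfrak m}|M|^2\ll X^2/Z$. It remains to bound $\int_{\mathfrak m}|S|^4$. Write $S=F+G$ according to the decomposition $\lambda=f+g$ of Lemma 5. By Minkowski's inequality and Lemma 6,
$$\int_{\mathfrak m}|G|^4\ll R^{4C_1}X^2\ell^3/Z=X^2\ell^3Z^{-1/2}.$$

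Let $Q$ be the product of the first $k$ primes congruent to $1$ modulo $4$, with $k$ maximal subject to $Q^{16}\le R$. The prime number theorem modulo $4$ gives $k\gg\log Z/\log\log Z$. For large $X$, the function $f/\ell^{35}$ satisfies the hypotheses of Theorem 4. Since $Q^2\le Z$,
$$\int_{\mathfrak m}|F|^4\ll X^2\ell^{148}e^{-ck}.$$
These estimates prove the proposition. ∎

*Proof of Theorem 3.* Put $b(m)=a(m)-\pi/4$ for $m\ge1$, and $b(m)=0$ for $m\le0$. Then $b(m)=a_X(m)-\sigma(m)$ for all $m\le2N$. By Parseval's identity,
$$\sum_{\substack{y\in\mathbb Z\\y\le N}}\Bigl|\sum_{y<m\le y+H}b(m)\Bigr|^2\le\int_{-1/2}^{1/2}|S^2-M|^2\min(H,|\alpha|^{-1})^2\,d\alpha.\tag{4.3}$$
If $H<256$, we bound this by (4.2). Otherwise take $Z=\min(H^{1/2},\exp(\ell^{c_2}))$. Use Proposition 7 for $|\alpha|\le1/Z$ and (4.2) elsewhere. The right side of (4.3) is then
$$\ll H^2NL^C\exp\Bigl(-\frac{c\log Z}{\log\log Z}\Bigr)+HNL^7\ll NH^2\Delta.\tag{4.4}$$
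This contains Theorem 3. ∎

*Proof of Theorem 1.* We have
$$\sum_{N<n\le N+H}r(n)=\frac\pi4\sum_{N<n\le N+H}\vartheta(n-1)+\sum_{p\le2N}\log p\sum_{N-p<m\le N-p+H}b(m).$$
By the prime number theorem, the first term is $\frac\pi4H(N+H/2)+O(HNe^{-c\sqrt L})$. By Cauchy–Schwarz, (4.3) and (4.4), the second is
$$\ll(NL)^{1/2}(NH^2\Delta)^{1/2}.$$
After adjusting the constants in $\Delta$, this proves the first assertion.

In the range (1.2), we have $\log H/\log\log H\ge\frac12C_A\log L$ for large $N$. The second assertion follows on taking $C_A$ large enough. ∎

## 5. Proof of Theorem 2

Here no power of $L$ may be lost. The following lemma is unconditional.

**Lemma 8.** $\displaystyle\sum_{|m-m'|\le L^2}a_X(m)a_X(m')\ll NL^2.$

By the Fejér kernel, this gives $\int_{-\xi}^{\xi}|S|^4\ll N(1+\xi L^2)$ for $0<\xi\le1/2$. That is the kind of truncated fourth moment bound that was missing in [LZ1].

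*Proof.* The terms $m=m'$ contribute $O(NL^2)$ by Rieger's theorem [Ri, Satz 3]. This is also the fourth moment lemma of [LZ1].

In the other terms write $m=p_1^2+p_2^2$ and $m'=p_3^2+p_4^2$. Quadruples with some $p_i\le X^{1/2}$ contribute $O(X^{3/2+\varepsilon})$, by the divisor bound. It therefore suffices to show that there are $O(X^2L^{-2})$ quadruples of primes in $(X^{1/2},X]$ with
$$p_1^2+p_2^2-p_3^2-p_4^2=4k,\qquad0<|k|\le L^2.$$

Define the integers
$$u=\frac{p_1+p_3}2,\quad v=\frac{p_1-p_3}2,\quad n=\frac{p_2+p_4}2,\quad j=\frac{p_4-p_2}2.$$
Then $uv-nj=k$. By symmetry we may assume $u\le n$. Fix $k$ and $n$. The pair $(u,v)$ then determines the quadruple. It satisfies $|u|,|v|\le n$, $uv\equiv k\pmod n$, and
$$\mathcal G(u,v):=(u^2-v^2)\bigl((uv-k)^2-n^4\bigr)=-n^2p_1p_2p_3p_4.\tag{5.1}$$

Let $w(t)=(\sin(\pi t/2)/t)^2$. Then $w\ge1$ on $[-1,1]$, and $\widehat w$ is bounded and supported in $[-1/2,1/2]$. Give each integer pair with $uv\equiv k\pmod n$ the weight $w(u/n)w(v/n)$. We will sieve these weighted pairs.

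**Distribution in residue classes.** Put
$$K(s,t)=\sum_{\substack{u,v\bmod n\\uv\equiv k\ (n)}}e\Bigl(\frac{su+tv}n\Bigr).$$
Sorting the terms by $d=(u,n)$ gives
$$K(s,t)=\sum_{d\mid(k,t,n)}d\,\mathrm{Kl}(s,tk/d^2;n/d),$$
where $\mathrm{Kl}$ is the usual Kloosterman sum. In particular $K(0,0)\le n\tau((k,n))$.

Let $(q,n)=1$ and $q\bar q\equiv1\pmod n$. Weil's bound [IK, Corollary 11.12] is
$$|\mathrm{Kl}(s,t;n)|\le\tau(n)(s,t,n)^{1/2}n^{1/2}.$$
Since $k\ne0$, it gives
$$|K(\bar qs,\bar qt)|\le\tau(n)^2|k|(qn)^{1/2}\qquad\bigl(|s|,|t|\le q,\ (s,t)\ne(0,0)\bigr).$$

By Poisson summation modulo $nq$, the total weight of the pairs in any one residue class modulo $q$ is
$$\frac1{q^2}\sum_{|s|,|t|\le q}\widehat w(s/q)\,\widehat w(t/q)\,\epsilon_{s,t}\,K(\bar qs,\bar qt)=\frac{\mathcal X}{q^2}+O\bigl(q^{1/2}X^{1/2+\varepsilon}\bigr).$$
Here $|\epsilon_{s,t}|=1$, $\epsilon_{0,0}=1$, and $\mathcal X=\widehat w(0)^2K(0,0)$.

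Let $\gamma(q)$ be the number of zeros of $\mathcal G$ modulo $q$. The pairs with $q\mid\mathcal G(u,v)$ then have total weight
$$\mathcal X\,\frac{\gamma(q)}{q^2}+R_q,\qquad R_q\ll q^{5/2}X^{1/2+\varepsilon}.$$

**The sieve.** Let $p\ge11$ and $p\nmid n$. The zeros of $\mathcal G$ modulo $p$ form the two lines $u=\pm v$ and the two disjoint curves $uv=k\pm n^2$. Each curve has between $p-1$ and $2p-1$ points, and meets each line at most twice. Hence
$$4p-11\le\gamma(p)\le6p.$$

We sieve by these primes up to $z_0=X^{1/50}$. By (5.1), every pair arising from one of our quadruples survives. The sieve has dimension at most $6$, so Selberg's upper bound [HR, Theorem 4.1] bounds the surviving weight by
$$\ll\mathcal X\prod_{\substack{11\le p<z_0\\p\nmid n}}\Bigl(1-\frac{\gamma(p)}{p^2}\Bigr)+\sum_{\substack{q<z_0^2\\(q,n)=1}}3^{\omega(q)}|R_q|\ll\frac{n\,\tau((k,n))}{L^4}\Bigl(\frac n{\varphi(n)}\Bigr)^4+X^{2/3}.$$
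Finally,
$$\sum_{0<|k|\le L^2}\tau((k,n))\le2L^2\frac n{\varphi(n)},\qquad\sum_{n\le X}\Bigl(\frac n{\varphi(n)}\Bigr)^5\ll X.$$
Summing over $k$ and $n$ gives $O(X^2L^{-2})$ quadruples, as required. ∎

*Proof of Theorem 2.* For real $x$ and $Y>0$, put
$$D(x,Y)=\vartheta(x+Y)-\vartheta(x),\qquad D_0(x,Y)=\max(x+Y,0)-\max(x,0).$$
Under RH we have von Koch's bound $\vartheta(t)-t\ll t^{1/2}\log^2(2t)$ for $t\ge1$. We also have the bound of Selberg [Se] and Saffari–Vaughan [SV],
$$\int_T^{2T}|D(x,Y)-Y|^2dx\ll YT\log^2(2T)\qquad(1\le Y\le T).$$
Use the first for $|x|\le Y$ and the second on dyadic intervals above $Y$. For $1\le Y\le2N$, this gives
$$\int_{-\infty}^{2N}|D(x,Y)-D_0(x,Y)|^2dx\ll YNL^2+Y^2L^4.\tag{5.2}$$

The sum to be evaluated is $\Sigma=\sum_ma_X(m)D(N-m,H)$. Let $h=L^2/2$, so that $h\le H/2$. For $0\le t\le h$, the monotonicity of $\vartheta$ gives
$$D(N-m+t,H-h)\le D(N-m,H)\le D(N-m-t,H+h).$$
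Averaging over $t$, we find $\Sigma_-\le\Sigma\le\Sigma_+$, where
$$\Sigma_\pm=\int_{\mathbb R}a_\pm(y)D(N-y,H\pm h)\,dy,\qquad a_+(y)=\frac1h\sum_{y-h\le m\le y}a_X(m),\qquad a_-(y)=a_+(y+h).$$
The functions $a_\pm$ vanish for $y<-h$. By Lemma 8,
$$\int_{\mathbb R}a_\pm(y)^2\,dy\le\frac1h\sum_{|m-m'|\le h}a_X(m)a_X(m')\ll N.$$
By Cauchy–Schwarz and (5.2), replacing $D$ by $D_0$ in $\Sigma_\pm$ costs $O(H^{1/2}NL+HN^{1/2}L^2)$.

Next, $D_0(N-m\mp t,H\pm h)=D_0(N-m,H)+O(h)$ for $0\le t\le h$, and $\sum_ma_X(m)\ll N$. Removing the shifts therefore costs $O(NL^2)$, which is $O(H^{1/2}NL)$.

For either sign, what remains is
$$\sum_ma_X(m)D_0(N-m,H)=\int_N^{N+H}\sum_{m\le y}a_X(m)\,dy=\frac\pi4H\Bigl(N+\frac H2\Bigr)+O(HN^{3/4}L^2),$$
by (4.1) and von Koch's bound. This proves the theorem. ∎
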